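# Euclid's algorithm and the classification of finitely generated unital ℓ-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Busaniche, Cabrer and Mundici classified finitely generated lattice-ordered abelian groups with order-unit by stellar sequences of weighted simplicial complexes. We give a short, self-contained proof. We run the subtractive Euclidean algorithm on generators whose sum is the unit. The record of the computation is the stellar sequence, and one sum that the computation conserves gives the required isomorphism. The same algorithm yields the isomorphism criteria.

## 1. The theorem

We use the definitions of [BCM]. A *unital ℓ-group* $(G,u)$ is a lattice-ordered abelian group with an element $u\ge0$ whose multiples eventually dominate every element. Homomorphisms preserve $+,\vee,\wedge$ and the unit. Since complexes in [BCM] are nonempty, the zero group is excluded throughout.

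**Functions.** A *rational polyhedron* is a finite union of convex polytopes with rational vertices. A map $f\colon P\to\mathbb R^k$ is a *$\mathbb Z$-map* if $P$ is a finite union of rational polytopes, called *pieces*, on each of which $f$ agrees with an affine map with integer coefficients. A *$\mathbb Z$-homeomorphism* is a bijective $\mathbb Z$-map between rational polyhedra whose inverse is a $\mathbb Z$-map.

The $\mathbb Z$-maps $[0,1]^n\to\mathbb R$ form a countable ℓ-group $M_n$ with unit $1$. It contains the coordinate functions $\pi_1,\dots,\pi_n$.

A *tower* is a sequence $\mathcal P=(P_0\supseteq P_1\supseteq\cdots)$ of nonempty rational polyhedra in a cube $[0,1]^n$. Put
$$I(\mathcal P)=\{f\in M_n: f\text{ vanishes on some }P_i\},\qquad \mathcal G(\mathcal P)=M_n/I(\mathcal P).$$
Two decreasing sequences of sets are *confluent* if every member of each contains a member of the other.

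**Stellar sequences.** A *weighted complex* is a finite nonempty abstract simplicial complex with a positive integer weight $\omega(v)$ at each vertex. *Subdividing* an edge $\{v,w\}$ adds a vertex $a$ of weight $\omega(v)+\omega(w)$. It replaces each face $F\supseteq\{v,w\}$ by $(F\setminus\{v\})\cup\{a\}$, $(F\setminus\{w\})\cup\{a\}$ and their subsets.

A sequence $\mathcal W=(W_0,W_1,\dots)$ of weighted complexes is *stellar* if each step subdivides an edge, deletes a maximal face, or does nothing.

**Realizations.** For $x\in\mathbb Q^n$, let $d(x)$ be the least common denominator of its coordinates, and let $\tilde x=d(x)(x,1)\in\mathbb Z^{n+1}$. A finite simplicial complex $\Delta$ with rational vertices in $[0,1]^n$ is *regular* if, for each simplex, the vectors $\tilde x$ of its vertices are part of a basis of $\mathbb Z^{n+1}$. We write $|\Delta|$ for the union of the simplices. The *skeleton* of $\Delta$ is its underlying abstract complex with weights $d(x)$.

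To *blow up* an edge $vw$ of $\Delta$ is to subdivide it at the point
$$a=\frac{d(v)\,v+d(w)\,w}{d(v)+d(w)}.\tag{1}$$
Replacing $\tilde v$ or $\tilde w$ by $\tilde v+\tilde w$ turns a basis into a basis. So $\tilde a=\tilde v+\tilde w$, $d(a)=d(v)+d(w)$, and the new complex is regular.

A *realization* of $\mathcal W$ identifies $W_0$ with the skeleton of a regular complex $\Delta_0$ and performs the corresponding blow-ups and deletions. This gives regular complexes $\Delta_i$ with skeletons $W_i$. The tower $(|\Delta_i|)$ is the *orbit* of the realization.

The *canonical* realization places each vertex $v$ of $W_0$ at $e_v/\omega(v)$, where the $e_v$ are the standard basis vectors. The group $\mathcal G(\mathcal W)$ is $\mathcal G(\mathcal P)$ for the canonical orbit $\mathcal P$. Two stellar sequences are *strongly equivalent* if they have realizations in the same cube with confluent orbits.

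The classification consists of the following two statements. Numbers refer to the arXiv version of [BCM].

**Theorem A** ([BCM, 5.1]). *Every finitely generated unital ℓ-group is isomorphic to $\mathcal G(\mathcal W)$ for some stellar sequence $\mathcal W$.*

**Theorem B** ([BCM, 6.1 and 6.3]). *Let $\mathcal W,\mathcal W'$ be stellar sequences with canonical orbits $\mathcal P=(P_i)$ in $[0,1]^m$ and $\mathcal Q=(Q_i)$ in $[0,1]^n$. The following are equivalent.*

- (i) *$\mathcal G(\mathcal W)\cong\mathcal G(\mathcal W')$.*
- (ii) *For some $i$ there is a $\mathbb Z$-homeomorphism $\eta$ with domain $P_i$ such that $(\eta(P_j))_{j\ge i}$ is confluent with $\mathcal Q$.*
- (iii) *Some stellar sequence is strongly equivalent to both $\mathcal W$ and $\mathcal W'$.*

## 2. Previous work and what is new

The only earlier proof of the full classification that I know is that of Busaniche, Cabrer and Mundici. Their proof of Theorem A has four stages.

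1. Write $G=M_n/I$ by Mundici's freeness theorem [Mu1, 4.16]. That theorem rests on the equivalence with MV-algebras, Chang's completeness theorem and McNaughton's theorem.
2. Convert $I$ into a tower, using the correspondence between ideals, zero sets and regular complexes [BCM, 2.3, 2.4, 2.6, 4.4].
3. Pass from each polyhedron to the next by the De Concini–Procesi lemma.
4. Move to the canonical realization, using a separate isomorphism theorem [BCM, 3.1, 5.3].

For (iii) of Theorem B they interleave two infinite sequences of complexes by a case analysis, and they use Blichfeldt's theorem.

The journal version of [BCM] also gives a confluence criterion for direct limits. Marra and Spada [MS] showed that this criterion is a general categorical fact. Their argument does not produce stellar sequences, so it gives neither Theorem A nor (iii). Kala [Ka] applies Theorem A to semirings, quoting it from [BCM].

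**What is new** is the proof, whose core is Proposition 2. Starting from elements of the abstract group $G$, it constructs the stellar sequence together with an explicit homomorphism
$$\varphi(f)=\sum_x d(x)f(x)\,b_x,$$
whose kernel can be read off from the formula. This has three consequences.

- Stages 1, 2 and 4 disappear from the proof of Theorem A. That $G$ is a quotient of some $M_n$ is now a conclusion. The De Concini–Procesi lemma remains, and it is proved in full as Lemma 1.
- The intermediate sequence in (iii) is a tail of one run of the same algorithm. No interleaving is needed.
- No representation theorem, duality or geometry of numbers is assumed.

Several ingredients are known. Lemma 1 is due to De Concini and Procesi [DP]; see [Ew, p. 252] and [Pa]. Rule (2) below is the classical transformation rule for Schauder hats [Pa]. Algebraic forms of such subdivisions occur in the work of Marra [Ma1, Ma2] and of Manara, Marra and Mundici [MMM]. Here the rule is applied to families that need not be bases, and the zeros it produces dictate the deletions.

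Lemmas 3 and 4 are known and are needed only for the isomorphism criteria. The argument for (i)⇒(ii) is essentially that of [BCM, 3.1]. All three are proved below.

Besides linear algebra, we use the following elementary rules of ℓ-group arithmetic [BKW, Ch. 1]. Write $g^+=g\vee0$ and $g^-=(-g)^+$.

- **(E1)** $(p-p\wedge q)\wedge(q-p\wedge q)=0$. If $p\wedge q=0$, then $(p-q)^+=p$.
- **(E2)** If $p_i\wedge q_j=0$ for all $i,j$, then $(\sum p_i)\wedge(\sum q_j)=0$.
- **(E3)** (Riesz decomposition.) If all $b_j\ge0$ and $0\le g\le\sum b_j$, then $g=\sum c_j$ with $0\le c_j\le b_j$.

## 3. Proof of Theorem A

Say that a map is *affine on $\Delta$* if it is affine on each simplex of $\Delta$. This property survives blow-ups and deletions.

**Lemma 1.** *Let a regular complex and finitely many rational polytopes in $\mathbb R^n$ be given. After finitely many blow-ups, every simplex whose relative interior meets one of the polytopes is contained in that polytope. In particular, any given $f\in M_n$ can be made affine on the complex.*

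*Proof.* Let $\lambda$ be an affine function with integer coefficients, and label each vertex $x$ with the integer $c(x)=d(x)\lambda(x)$. Call an edge $vw$ *bad* if $c(v)>0>c(w)$, and call $c(v)-c(w)$ its *gap*.

Blow up a bad edge $vw$ of largest gap $D$. By (1), the new label $c(a)=c(v)+c(w)$ lies strictly between $c(w)$ and $c(v)$. Consider a new bad edge $az$. Here $z$ is $v$, $w$, or a common neighbour of both.

- If $c(z)<0$, then $az$ has a smaller gap than the old bad edge $vz$.
- If $c(z)>0$, then $az$ has a smaller gap than the old bad edge $zw$.

So one bad edge of gap $D$ disappears, and all new bad edges have gap less than $D$. By induction on $D$ and on the number of bad edges of gap $D$, we reach a complex with no bad edge. On each of its simplices, either $\lambda\ge0$ or $\lambda\le0$. This remains true after further blow-ups.

Do this for each of the finitely many inequalities $\lambda\ge0$ that define the polytopes. Then any of these inequalities that holds at a relative interior point of a simplex holds on the whole simplex. For the last assertion, take the polytopes to be the pieces of $f$. ∎

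### Partitions and two moves

Let $(G,u)$ be a unital ℓ-group and $\Delta$ a regular complex in $[0,1]^n$. A *partition on $\Delta$* is a family of elements $b_x\ge0$ of $G$, indexed by the vertices, such that

- **(P1)** $\sum_x d(x)\,b_x=u$;
- **(P2)** $\bigwedge_{x\in S}b_x=0$ for each set $S$ of vertices that is not a face.

For $f\in M_n$ the numbers $d(x)f(x)$ are integers, so we can define
$$\sigma(f)=\sum_x d(x)f(x)\,b_x\in G.$$

**Subtraction.** Blow up an edge $vw$, with new vertex $a$, and put
$$b'_a=b_v\wedge b_w,\qquad b'_v=b_v-b'_a,\qquad b'_w=b_w-b'_a.\tag{2}$$
Leave the other $b_x$ unchanged.

If $f$ is affine on the edge, then (1) gives $d(a)f(a)=d(v)f(v)+d(w)f(w)$, so $\sigma(f)$ does not change. The case $f=1$ gives (P1) for $b'$.

For (P2), let $S$ be a nonface of the new complex. If $v,w\in S$, use $b'_v\wedge b'_w=0$. Otherwise, form $\bar S$ from $S$ by replacing $a$, if present, with both $v$ and $w$. By the definition of subdivision, $\bar S$ is a nonface of the old complex. Hence
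$$0\le\bigwedge_{x\in S}b'_x\le\bigwedge_{x\in\bar S}b_x=0.$$

**Discarding.** If $b_x=0$, delete all simplices containing $x$, one at a time in order of decreasing dimension. Each is maximal when it is deleted. The remaining elements form a partition, and $\sigma$ does not change. Some vertex remains because $u\ne0$.

Thus both moves take partitions to partitions, and **both conserve $\sigma(f)$ once $f$ is affine on the complex.** For two positive real numbers, (2) produces the smaller number, the difference, and a zero to be discarded. This is Euclid's algorithm.

**Proposition 2.** *Let a partition in $(G,u)$ on a regular complex $\Delta_0$ in $[0,1]^n$ be given. Then there is a realization $\Delta_0,\Delta_1,\dots$ of a stellar sequence, with orbit $\mathcal R$, and a homomorphism $\varphi\colon M_n\to G$ such that:*

1. *every $f\in M_n$ is affine on $\Delta_i$ for all large $i$;*
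2. *$\varphi(\pi_j)$ is the value of $\sigma(\pi_j)$ for the given partition;*
3. *$\ker\varphi=I(\mathcal R)$.*

*Proof.* Enumerate $M_n=\{f_1,f_2,\dots\}$. In round $k$, perform subtractions until $f_k$ is affine on the complex, as Lemma 1 allows. Then discard all vertices with $b_x=0$. If there is nothing to do, repeat the current complex. This defines the sequence and gives assertion 1.

The value $\sigma(f_k)$ is constant from the end of round $k$ onward. Call it $\varphi(f_k)$. The map $\varphi$ is additive, and $\varphi(1)=u$. Assertion 2 holds because $\pi_j$ is affine from the start.

Given $f$, pass to the end of a round at which $f^+$ and $f^-$ are both affine on the complex. If $f(x)>0>f(y)$ for vertices $x,y$, then $xy$ is not an edge, since otherwise $f^+$ and $f^-$ would both be positive at its midpoint. So $b_x\wedge b_y=0$.

By (E2), $\varphi(f^+)\wedge\varphi(f^-)=0$. By (E1), $\varphi(f)^+=\varphi(f^+)$. Since $f\vee g=(f-g)^++g$ and $f\wedge g=f-(f-g)^+$, the map $\varphi$ is a homomorphism.

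If $f$ vanishes on some $|\Delta_i|$, then clearly $\varphi(f)=0$. Conversely, suppose $\varphi(f)=0$. At the end of the round that treats $|f|$, we have
$$0=\varphi(|f|)=\sum_x d(x)\,|f(x)|\,b_x,$$
and every $b_x$ is positive and nonzero. So $|f|$ vanishes at every vertex. Being affine on the complex, it vanishes on every simplex. ∎

**Proof of Theorem A.** We first find generators $b_1,\dots,b_n\ge0$ of $G$ with sum $u$.

Take finitely many generators and split them into positive and negative parts. Each part is at most a multiple of $u$, so by (E3) it is a sum of elements of $[0,u]$. Thus $G$ has finitely many generators in $[0,u]$.

Start with the one-term list $(u)$, and treat these generators $g$ in turn. If $(b_j)$ is the current list, write $g=\sum c_j$ as in (E3), and replace each $b_j$ by the two terms $c_j$ and $b_j-c_j$. The final list $b_1,\dots,b_n$ has sum $u$, and each $g$ is the sum of a sublist.

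Let $W_0$ be the full simplex on $n$ vertices, all of weight $1$. Its canonical realization $\Delta_0$ has vertices $e_1,\dots,e_n$. The $b_j$ form a partition on $\Delta_0$, since (P2) is vacuous, and $\sigma(\pi_j)=b_j$.

Proposition 2 gives a stellar sequence $\mathcal W$ and a homomorphism $\varphi$ with $\varphi(\pi_j)=b_j$. So $\varphi$ is onto, and
$$G\cong M_n/\ker\varphi=\mathcal G(\mathcal W).\qquad∎$$

## 4. Proof of Theorem B

The next lemma is McNaughton's theorem [Mc], together with its standard extension to polyhedra. The proof uses Schauder hats, in the spirit of [Mu2, Pa].

**Lemma 3.** *Let $H$ be the ℓ-subgroup of $M_n$ generated by $1,\pi_1,\dots,\pi_n$. Every $\mathbb Z$-map $f\colon P\to\mathbb R$ with $P\subseteq[0,1]^n$ extends to an element of $H$. In particular, $H=M_n$.*

*Proof.* Take the standard triangulation of the cube. Its vertices are the indicator vectors of the sets $A\subseteq\{1,\dots,n\}$, and its faces are the chains of sets. It is regular: along a maximal chain, $\tilde 0$ and the successive differences of the vectors $\tilde x$ form the standard basis.

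With the conventions $\min\emptyset=1$ and $\max\emptyset=0$, define $b_A\in H$ by
$$b_A(y)=\Big(\min_{j\in A}y_j-\max_{j\notin A}y_j\Big)^+.\tag{3}$$
This is the length of the set of $t\in[0,1]$ for which $\{j:y_j>t\}=A$. Hence the sets $A$ with $b_A(y)>0$ form a chain, $\sum_A b_A=1$, and $\sum_{A\ni j}b_A=\pi_j$. So $(b_A)$ is a partition in $H$ with $\sigma(\pi_j)=\pi_j$.

Apply Lemma 1 to the pieces of $f$, performing each blow-up as a subtraction in $H$. Since $\sigma(1)$ and the $\sigma(\pi_j)$ are conserved, the resulting partition satisfies
$$\sum_x d(x)b_x(y)=1,\qquad\sum_x d(x)b_x(y)\,x=y\qquad(y\in[0,1]^n).$$
By (P2), the vertices with $b_x(y)>0$ span a simplex, and these equations place $y$ in its relative interior. If $y$ lies in a piece of $f$, then so does this simplex. Therefore
$$f(y)=\sum_{x\in P}d(x)f(x)\,b_x(y)\qquad(y\in P),$$
where the sum is over the vertices that lie in $P$. The right side defines an element of $H$. ∎

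We record two facts about towers.

**(a)** *Towers $\mathcal P,\mathcal Q$ in the same cube are confluent if and only if $I(\mathcal P)=I(\mathcal Q)$.*

"Only if" is clear. For "if", it suffices that every rational polyhedron in the cube is the zero set of an element of $M_n$. A polytope defined by integer inequalities $\lambda_k\ge0$ is the zero set of $\sum_k\lambda_k^-$. For a finite union, take the minimum of these functions.

**(b)** *If a $\mathbb Z$-homeomorphism $P_0\to Q_0$ maps each $P_i$ onto $Q_i$, then $\mathcal G(\mathcal P)\cong\mathcal G(\mathcal Q)$.*

By Lemma 3, $\mathcal G(\mathcal P)$ is the ℓ-group of $\mathbb Z$-maps $P_0\to\mathbb R$ modulo those that vanish on some $P_i$. Composition with the $\mathbb Z$-homeomorphism preserves this description.

For the next lemma, compare [BCM, 3.4, 4.2, 5.2] and [Mu3, §3].

**Lemma 4.** *Let $\Delta$ be a regular complex, and let $\eta\colon|\Delta|\to[0,1]^n$ be injective and affine on $\Delta$. Then $\eta$ is a $\mathbb Z$-homeomorphism onto its image if and only if the complex $\eta(\Delta)$ is regular and $d(\eta(x))=d(x)$ at every vertex. In that case, $\eta$ carries any realization starting at $\Delta$ to a realization of the same stellar sequence.*

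*Proof.* Fix a simplex $T$ of $\Delta$.

Suppose $\eta(\Delta)$ is regular with the same denominators. Since $T$ is regular, some integer matrix $A$ sends $\tilde x$ to $\widetilde{\eta(x)}$ for every vertex $x$ of $T$. Then $A(y,1)=(\eta(y),1)$ holds at the vertices, and hence for all $y\in T$. So $\eta$ is a $\mathbb Z$-map. By symmetry, so is its inverse.

Conversely, suppose $\eta$ is a $\mathbb Z$-homeomorphism. A $\mathbb Z$-map that is affine on a simplex is given there by one integer affine map, because some piece meets the simplex in a set of full dimension. So there are integer matrices $A,B$ with
$$A(y,1)=(\eta(y),1),\qquad B(\eta(y),1)=(y,1)\qquad(y\in T).$$
For the vertices $x$ of $T$, this gives $BA\tilde x=\tilde x$.

Integer vectors are part of a basis exactly when they have a dual family of integer linear forms. Composing such a family for the $\tilde x$ with $B$ gives one for the vectors $A\tilde x=d(x)(\eta(x),1)$. These vectors are therefore part of a basis, and in particular primitive. Hence $d(\eta(x))=d(x)$ and $\eta(T)$ is regular.

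Finally, by (1), a map that is affine on an edge and preserves the denominators of its ends also preserves its blow-up point and that point's denominator. The last assertion follows by induction. ∎

**(i)⇒(ii).** Let $\alpha\colon M_m\to G$ and $\beta\colon M_n\to G$ be surjective homomorphisms with kernels $I(\mathcal P)$ and $I(\mathcal Q)$. Choose $s_j\in M_m$ with $\alpha(s_j)=\beta(\pi_j)$. Replacing $s_j$ by $s_j^+\wedge1$, we obtain a $\mathbb Z$-map $s=(s_1,\dots,s_n)\colon[0,1]^m\to[0,1]^n$. Then
$$\alpha(f\circ s)=\beta(f)\qquad(f\in M_n),\tag{4}$$
because both sides are homomorphisms in $f$ that agree on the generators given by Lemma 3. Symmetrically, there is a $\mathbb Z$-map $r\colon[0,1]^n\to[0,1]^m$ with $\beta(f\circ r)=\alpha(f)$ for $f\in M_m$.

It follows that $\alpha(\pi_j\circ r\circ s)=\alpha(\pi_j)$ for $j=1,\dots,m$. So $r\circ s$ is the identity on some $P_i$, and $\eta=s|_{P_i}$ is a $\mathbb Z$-homeomorphism onto its image.

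By (4), a function $f\in M_n$ vanishes on some $\eta(P_j)$ exactly when $f\in I(\mathcal Q)$. Now apply (a).

**(ii)⇒(iii).** After increasing $i$, we may assume that $\eta(P_i)\subseteq Q_0$.

Let $\Delta_0$ be the canonical realization of $W_0$. Attach to its vertex $e_v/\omega(v)$ the class $b_v$ of $\pi_v$ in $\mathcal G(\mathcal W)$. This is a partition, because (P1) and (P2) hold pointwise on $P_0$. It satisfies $\sigma(\pi_v)=b_v$.

Proposition 2 gives complexes $\Theta_0=\Delta_0,\Theta_1,\dots$ and a homomorphism $\varphi\colon M_m\to\mathcal G(\mathcal W)$ with $\varphi(\pi_v)=b_v$. By Lemma 3, $\varphi$ is the quotient map. By (a), the tower $(|\Theta_j|)$ is confluent with $\mathcal P$.

The components of $\eta$ extend to elements of $M_m$ by Lemma 3. So for some $k$, we have $|\Theta_k|\subseteq P_i$ and $\eta$ is affine on $\Theta_k$. Let $\mathcal W''$ be the sequence of skeletons of $\Theta_k,\Theta_{k+1},\dots$.

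By Lemma 4, both $(\Theta_j)_{j\ge k}$ and $(\eta(\Theta_j))_{j\ge k}$ realize $\mathcal W''$. The first orbit is confluent with $\mathcal P$. The second is therefore confluent with $(\eta(P_j))_{j\ge i}$, and hence with $\mathcal Q$.

**(iii)⇒(i).** Given two realizations of one stellar sequence, match their initial vertices and extend affinely over the simplices. By Lemma 4, this is a $\mathbb Z$-homeomorphism carrying one orbit onto the other. By (b), every realization of a stellar sequence therefore gives the same group up to isomorphism. By (a), confluent orbits give equal groups. So strongly equivalent sequences have isomorphic groups. ∎

## 5. Arbitrary ideals

The isomorphism theorem [BCM, 3.1], on which the original proofs depend, was not used above. It now follows quickly. For an ℓ-ideal $I$ of $M_m$, let $\mathcal Z(I)$ be the family of zero sets of its members.

**Corollary 5.** *Let $I\subset M_m$ and $J\subset M_n$ be proper ℓ-ideals. Then $M_m/I\cong M_n/J$ if and only if there are $P\in\mathcal Z(I)$, $Q\in\mathcal Z(J)$ and a $\mathbb Z$-homeomorphism $\eta\colon P\to Q$ that maps the members of $\mathcal Z(I)$ contained in $P$ bijectively onto the members of $\mathcal Z(J)$ contained in $Q$.*

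*Proof.* Apply Proposition 2 to the image in $M_m/I$ of the partition (3). By Lemma 3, $\varphi$ is the quotient map. So $I=I(\mathcal P)$ for a tower $\mathcal P$, and likewise $J=I(\mathcal Q)$.

Thus $\mathcal Z(I)$ consists of the rational polyhedra in the cube that contain some $P_i$, and similarly for $\mathcal Z(J)$. The stated condition therefore says that $\eta$ is defined on $P_i$ for large $i$, takes values in $[0,1]^n$, and carries these $P_i$ to a tower confluent with $\mathcal Q$.

If the quotients are isomorphic, such an $\eta$ exists by the proof of (i)⇒(ii), which applies to arbitrary towers. The converse follows from (a) and (b). ∎

## References

[BCM] M. Busaniche, L. Cabrer, D. Mundici, *Classification of finitely generated lattice-ordered abelian groups with order-unit*, arXiv:0908.2132. Revised as *Confluence and combinatorics in finitely generated unital lattice-ordered abelian groups*, Forum Math. 24 (2012), no. 2.

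[BKW] A. Bigard, K. Keimel, S. Wolfenstein, *Groupes et anneaux réticulés*, Lecture Notes in Math. 608, Springer, 1977.

[DP] C. De Concini, C. Procesi, *Complete symmetric varieties II. Intersection theory*, Adv. Stud. Pure Math. 6 (1985), 481–513.

[Ew] G. Ewald, *Combinatorial Convexity and Algebraic Geometry*, Springer, 1996.

[Ka] V. Kala, *Lattice-ordered abelian groups finitely generated as semirings*, J. Commut. Algebra 9 (2017), no. 3; arXiv:1502.01651.

[Ma1] V. Marra, *Every abelian ℓ-group is ultrasimplicial*, J. Algebra 225 (2000), 872–884.

[Ma2] V. Marra, *Lattice-ordered Abelian groups and Schauder bases of unimodular fans, II*, Trans. Amer. Math. Soc. 365 (2013), 2545–2568.

[Mc] R. McNaughton, *A theorem about infinite-valued sentential logic*, J. Symbolic Logic 16 (1951), 1–13.

[MMM] C. Manara, V. Marra, D. Mundici, *Lattice-ordered Abelian groups and Schauder bases of unimodular fans*, Trans. Amer. Math. Soc. 359 (2007), 1593–1604.

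[MS] V. Marra, L. Spada, *Two isomorphism criteria for directed colimits*, arXiv:1312.0432.

[Mu1] D. Mundici, *Interpretation of AF C\*-algebras in Łukasiewicz sentential calculus*, J. Funct. Anal. 65 (1986), 15–63.

[Mu2] D. Mundici, *A constructive proof of McNaughton's theorem in infinite-valued logic*, J. Symbolic Logic 59 (1994), 596–602.

[Mu3] D. Mundici, *Advanced Łukasiewicz Calculus and MV-algebras*, Springer, 2011.

[Pa] G. Panti, *A geometric proof of the completeness of the Łukasiewicz calculus*, J. Symbolic Logic 60 (1995), 563–578.
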